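\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\widehat{\mathcal{P}}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Mot}{\mathbf{M}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}

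\title[A converse to Morgan's theorem]{A converse to Morgan's theorem, and weights on the intersection homotopy type of complex varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Morgan, the minimal model of a smooth complex variety has a weight decomposition in which the weights of $H^k$ lie between $k$ and $2k$. We prove a converse. If a simply connected rational homotopy type has such a decomposition, with weights even and smaller than $2k$, then in any given range of degrees it is the rational homotopy type of a simply connected smooth affine variety. In particular, every positively graded Lie algebra of finite type is, in any range, the rational homotopy Lie algebra of such a variety. The converse fails if the weight $2k$ is allowed. We also construct mixed Hodge structures and rational weight decompositions on the intersection homotopy type of varieties with arbitrary singularities.
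\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the rational homotopy types of complex varieties comes from the theory of weights. The cohomology group $H^k$ of a smooth projective variety has weight $k$, and this fact lies behind the Formality Theorem of \cite{DGMS}. For an arbitrary smooth variety, Morgan \cite{Mo} showed that the minimal model has a multiplicative weight decomposition, with the weights of $H^k$ between $k$ and $2k$. It follows that many finite complexes are not homotopy equivalent to smooth varieties. Singular varieties also have weight decompositions \cite{CG,CH}.

Goresky \cite{Go} asked for a rational homotopy theory adapted to intersection cohomology, and for its behaviour on projective varieties. Chataur, Saralegi and Tanr\'e \cite{CST} provided the theory. Their \textit{perverse algebraic model} of a variety $X$ interpolates between the rational homotopy types of the normalization, in perversity $\ov0$, and of the regular part, in perversity $\ov\infty$. When $X$ is projective with isolated singularities, Chataur and Cirici \cite{CC1} proved that this model carries mixed Hodge structures and is determined over $\CC$ by its weight spectral sequence.

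These results raise two questions. The first is whether weights exist for arbitrary singularities. The second is the inverse problem of deciding which weighted homotopy types are algebraic. In perversity $\ov\infty$ it reads:
\begin{quotation}
{\small Is the existence of Morgan's weights the only restriction on the rational homotopy type of a simply connected smooth variety?}
\end{quotation}

For singular varieties there are strong realization theorems, such as those of Simpson \cite{Si} and Kapovich--Koll\'ar \cite{KK} on fundamental groups. They rely on gluing, which destroys smoothness. For smooth varieties we know only of special families. These include homogeneous spaces, approximations of classifying spaces \cite{To}, models of certain motivic spheres \cite{ADF}, and complements of subspace arrangements, which need not be formal \cite{DS}.

The main result of this paper is a general realization theorem for smooth varieties (Theorem \ref{main}). \textit{Let $X$ be a simply connected space of finite type whose minimal model has a weight decomposition such that, for $k>0$, the weights of $H^k$ are even and lie in $[k,2k)$. Then for every $N$ there is a simply connected smooth affine variety with the same rational Postnikov $N$-section as $X$, and with the prescribed weights.} Together with Morgan's theorem, this characterizes the rational Postnikov sections of simply connected smooth varieties with such weights. We also answer the first question affirmatively.
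\\

The paper is organized as follows. Section \ref{SecPre} contains preliminaries on weighted and perverse algebras.

In Section \ref{SecMHS} we lift the perverse algebraic model of any variety to mixed Hodge structures, and obtain a weight decomposition over $\QQ$ (Theorem \ref{MHS}). The proof combines a universal property of the intersection complexes with Tubach's enhancement of mixed Hodge modules \cite{Tu} and the rational splitting of Cirici--Horel \cite{CH}.

Section \ref{SecPost} contains the main construction and is independent of Section \ref{SecMHS}. We show that the homotopy fibre of a motivic cohomology class on a smooth variety $B$ can be approximated by smooth varieties (Theorem \ref{kill}). The class comes from a higher $K$-group $K_j(B)$. We convert it into a Chern class of a vector bundle on $B\times Z$, where $Z$ is a product of $j$ nodal cubics, and we kill it by passing to the variety of algebraic frames along $Z$. This creates unwanted homotopy groups, which are cancelled by induction on $j$.

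In Section \ref{SecReal} we prove the realization theorem. We deduce that all positively graded Lie algebras, and all evenly graded connected commutative algebras, of finite type occur in any range as homotopy Lie algebras and as cohomology rings of simply connected smooth varieties. We also realize finite complexes up to a wedge of spheres of large dimension. Finally, we show that the weight $2k$ must be excluded: the manifold $\CC\PP^4\#(S^3\times S^5)$ satisfies Morgan's conditions, but no smooth variety has its cohomology ring. Odd weights are subject to further restrictions, beginning with Hodge symmetry, and we do not treat them.

\section{Weighted and perverse homotopy types}\label{SecPre}

This section fixes the algebraic language. Varieties are irreducible and quasi-projective over $\CC$, and coefficients are rational. Commutative differential graded algebras (cdga's) are $\ZZ$-graded. Minimal cdga's are of finite type and generated in degrees $\geq2$. Our reference for rational homotopy theory is \cite{FHT}.

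\subsection{Weight decompositions}

\begin{defi}
A \textit{weight decomposition} of a cdga $A$ is a decomposition $A=\bigoplus_{m\in\ZZ}A_m$ into subcomplexes with $A_m\cdot A_{m'}\subset A_{m+m'}$. We then call $A$ \textit{weighted}. An element of degree $k$ and weight $2w$ has \textit{type} $(k,w)$. The type is \textit{admissible} if
$$w<k\leq 2w,$$
and its \textit{defect} is $2w-k$. A vector space graded by degree and weight is \textit{admissible} if it is spanned by elements of admissible type.
\end{defi}

Thus a space in degree $k$ is admissible when its weights are even and lie in $[k,2k)$. If a weighted cdga has simply connected cohomology of finite type, Sullivan's construction can be carried out with homogeneous generators, so its minimal model is weighted.

A morphism of cdga's is an \textit{$N$-equivalence} if it is bijective on $H^i$ for $i\leq N$ and injective on $H^{N+1}$. Equivalently, its cone has no cohomology in degrees $\leq N$. Such morphisms are closed under composition. We use two further properties, for cdga's without cohomology in negative degrees and relative Sullivan algebras $A\otimes\Lambda V$ with $V$ in positive degrees. Both follow by filtering $A\otimes\Lambda V$ with free $A$-modules as quotients.
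\begin{enumerate}
\item[(E1)] If $A\to A'$ is an $N$-equivalence, so is $A\otimes\Lambda V\to A'\otimes\Lambda V$.
\item[(E2)] If $V$ lies in degrees $>N$, then $A\to A\otimes\Lambda V$ is an $N$-equivalence.
\end{enumerate}

The \textit{$N$-minimal model} of a simply connected space $X$ of finite type is the minimal cdga generated in degrees $\leq N$ which admits an $N$-equivalence to $\Aa_{pl}(X)$. It is unique up to isomorphism, and it is the minimal model of the Postnikov $N$-section of $X$.

\begin{lem}\label{generators}
Let $M=\Lambda V$ be a weighted minimal cdga generated in degrees $\leq N$. Then $V$ is admissible if and only if $H^k(M)$ is admissible for $0<k\leq N$.
\end{lem}
\begin{proof}
A sum of admissible types is admissible, which proves one implication. For the other, assume inductively that $V^{<k}$ is admissible. There is an exact sequence, compatible with weights,
$$H^k(M)\lra V^k\stackrel{d}{\lra}H^{k+1}(\Lambda V^{<k}).$$
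A monomial of degree $k+1$ in $\Lambda V^{<k}$ has at least two factors. Its type $(k+1,w)$ therefore satisfies $w+2\leq k+1\leq 2w$, so $(k,w)$ is admissible. Hence $V^k$ is admissible.
\end{proof}

\subsection{Perverse algebras}
Let $\Pp$ be the set of Goresky--MacPherson perversities in a given dimension, together with $\ov\infty$. It is an ordered commutative monoid with unit $\ov0$, whose sum satisfies $\ov p\oplus\ov q\geq\ov p+\ov q$ (see \cite{Ho,CST}). A \textit{perverse algebra} in a symmetric monoidal $\infty$-category $\Dd$ is a lax symmetric monoidal functor $\Pp\to\Dd$. A commutative algebra defines a constant perverse algebra.

By Hinich's rectification theorem \cite[Theorem 4.1.1]{Hi}, algebras over a coloured operad in the derived $\infty$-category of $\QQ$ are the same as strict algebras up to quasi-isomorphism. We use this for cdga's, for perverse cdga's, for their weighted versions, and for diagrams of these.

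\begin{lem}\label{truncation}
Let $\Dd_{\ov p}\subset\Dd$, for $\ov p\in\Pp$, be an increasing family of full subcategories whose inclusions have right adjoints $\tau_{\ov p}$. Assume that $\Dd_{\ov0}$ contains the unit and that $\Dd_{\ov p}\otimes\Dd_{\ov q}\subset\Dd_{\ov p\oplus\ov q}$. For a commutative algebra $R$ in $\Dd$, the counits $\tau_{\ov p}R\to R$ form a morphism of perverse algebras $\tau_{\ov\bullet}R\to R$. Every morphism of perverse algebras $A_{\ov\bullet}\to R$ with $A_{\ov p}\in\Dd_{\ov p}$ factors through it, uniquely up to homotopy.
\end{lem}
\begin{proof}
The pairs $(\ov p,F)$ with $F\in\Dd_{\ov p}$ form a full symmetric monoidal subcategory of $\Pp\times\Dd$. Since the family is increasing, the inclusion has the right adjoint $(\ov p,F)\mapsto(\ov p,\tau_{\ov p}F)$. The right adjoint of a symmetric monoidal functor is lax symmetric monoidal, and the adjunction passes to algebras \cite[\S7.3.2]{Lu}. Apply it to the perverse algebra $\ov p\mapsto(\ov p,R)$.
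\end{proof}

\subsection{Perverse algebraic model}\label{model}
Let $X$ be a variety and $\iota:X_{reg}\hookrightarrow X$ its regular part. Fix an algebraic Whitney stratification with open stratum $X_{reg}$. For a stratum $S$, let $\ov p(S)$ be the value of $\ov p$ at the real codimension of $S$, with $\ov p(X_{reg})=0$.

Let $\Dd$ be the bounded constructible derived $\infty$-category of $X$, and put $\Dd_{\ov\infty}=\Dd$. For finite $\ov p$, let $\Dd_{\ov p}$ consist of the complexes whose cohomology sheaves vanish on each stratum $S$ in degrees $>\ov p(S)$. This is the non-positive part of a $t$-structure obtained by gluing \cite[1.4.10]{BBD}. By the K\"unneth formula on stalks, Lemma \ref{truncation} applies.

The object $\tau_{\ov p}R\iota_*\QQ$ is the intersection complex $IC_{\ov p}$ of \cite{GM1}. Indeed, $IC_{\ov p}$ lies in $\Dd_{\ov p}$, and for each singular stratum $i:S\hookrightarrow X$ the complex $i^!IC_{\ov p}$ lies in degrees $\geq\ov p(S)+2$. Since $i^!R\iota_*=0$, the cone of $IC_{\ov p}\to R\iota_*\QQ$ lies in the positive part of the $t$-structure.

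\begin{defi}
The \textit{perverse algebraic model} of $X$ is $I\Aa_{\ov\bullet}(X):=R\Gamma(X,\tau_{\ov\bullet}R\iota_*\QQ)$.
\end{defi}

By Lemma \ref{truncation}, every perverse algebra structure on the complexes $IC_{\ov p}$ extending the constant one on $X_{reg}$ is equivalent to this one. So we recover the construction of \cite{CC2}, where such a uniqueness statement is proved and the comparison with \cite{CST} is discussed.

\section{Mixed Hodge Structures for Arbitrary Singularities}\label{SecMHS}

Here we lift the preceding construction to mixed Hodge modules. Tubach \cite{Tu} showed that Saito's category $D^b\mathrm{MHM}(X)$ \cite{Sa} is the derived category of the heart of its constructible $t$-structure. He deduced that these categories lift to symmetric monoidal stable $\infty$-categories with six operations. The forgetful functor $\mathrm{rat}$ to constructible complexes is symmetric monoidal, is exact for the constructible $t$-structures, and commutes with the operations. Over a point one obtains $D^b(\mathrm{MHS})$, the derived category of graded-polarizable mixed Hodge structures.

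\begin{teo}\label{MHS}
Let $X$ be any variety.
\begin{enumerate}[(1)]
\item The model $I\Aa_{\ov\bullet}(X)$ lifts to a perverse algebra in $D^b(\mathrm{MHS})$.
\item It is quasi-isomorphic over $\QQ$ to a weighted perverse cdga whose cohomology in weight $m$ is $Gr^W_mIH^*_{\ov\bullet}(X)$.
\end{enumerate}
\end{teo}
\begin{proof}
Glue the shifted constructible $t$-structures of the strata in $D^b\mathrm{MHM}(X)$, as in Section \ref{model}. The non-positive part for $\ov p$ is $\mathrm{rat}^{-1}(\Dd_{\ov p})$, so the hypotheses of Lemma \ref{truncation} hold. Direct images are lax symmetric monoidal, being right adjoint to inverse images. Hence $\iota_*\QQ^H$ is a commutative algebra, where $\QQ^H$ denotes the unit, and we obtain a perverse algebra $\tau_{\ov\bullet}\iota_*\QQ^H$.

By Lemma \ref{truncation}, the morphism $\mathrm{rat}(\tau_{\ov\bullet}\iota_*\QQ^H)\to R\iota_*\QQ$ factors through $\tau_{\ov\bullet}R\iota_*\QQ$. The factorization is an equivalence in each perversity, because $\mathrm{rat}$ is exact for the glued $t$-structures. Taking the direct image to a point proves (1).

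The functor $Gr^W$ from mixed Hodge structures to graded vector spaces is exact and symmetric monoidal. It sends the algebra of (1) to a weighted perverse algebra, which we rectify. By \cite[\S4]{CH}, the functor $\bigoplus_mGr^W_m$ is isomorphic over $\QQ$ to the forgetful functor, as a symmetric monoidal functor. This proves (2).
\end{proof}

The usual argument from purity to formality, as in \cite{CH}, now applies to all singularities.

\begin{cor}
If $IH^k_{\ov p}(X)$ is pure of weight $k$ for all $k$ and all finite $\ov p$, then $X$ is GM-intersection-formal over $\QQ$: the restriction of $I\Aa_{\ov\bullet}(X)$ to finite perversities is quasi-isomorphic to its cohomology.
\end{cor}
\begin{proof}
Let $A$ be the weighted model. The canonical truncations $\tau_{\leq m}A_m$ form a perverse subalgebra, which maps multiplicatively to $A$ and to $\bigoplus_mH^m(A_m)$. By purity, both maps are quasi-isomorphisms in finite perversities.
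\end{proof}

\section{Algebraic Postnikov Fibrations}\label{SecPost}

The aim of this section is to realize one step of a Postnikov tower by a morphism of smooth varieties. We first construct suitable vector bundles, then compute the topology of their varieties of frames.

\subsection{Motivic cochains}
Let $\Mot(V)$ be the motive of a variety $V$ in the symmetric monoidal $\infty$-category of rational Voevodsky motives over $\CC$. Put
$$H^k(V,w):=\mathrm{Hom}(\Mot(V),\QQ(w)[k]).$$
We use the following standard facts. See \cite{CD}, and \cite[\S1]{Tu} for the $\infty$-categorical setting.

\begin{enumerate}
\item[(M1)] For smooth $V$ there is a weighted cdga $\Nn(V)$, whose cohomology in type $(k,w)$ is $H^k(V,w)$, and a morphism of cdga's $\rho:\Nn(V)\to\Aa(V)$. Both are natural in $V$, and $\Aa$ is naturally quasi-isomorphic to $\Aa_{pl}$.
\item[(M2)] For smooth $V$, the realization of a class in $H^k(V,w)$ defines a morphism of mixed Hodge structures $\QQ(-w)\to H^k(V)$ \cite{Hu}.
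\item[(M3)] For every $V$ and every $a\in\ZZ$ there is a natural multiplicative Chern character
$$\ch:K_a(V)_\QQ\lra KH_a(V)_\QQ\cong\bigoplus_wH^{2w-a}(V,w),$$
where $KH$ is homotopy $K$-theory \cite{Ci,CD}. It is bijective for smooth $V$. The associated Chern classes of a vector bundle vanish above the rank and realize to the topological Chern classes.
\item[(M4)] $H^k(\mathrm{Spec}\,\CC,w)=0$ for $k>w$.
\end{enumerate}

In (M1) one takes $\Nn(V)=\bigoplus_{w\geq0}R\mathrm{Hom}(\Mot(V),\QQ(w))$. The product comes from the diagonal of $V$ and the algebra $\mathrm{Sym}\,\QQ(1)=\bigoplus_{w\geq0}\QQ(w)$. The map $\rho$ is induced by the symmetric monoidal Betti realization, after identifying the realization of $\QQ(1)$ with $\QQ$. One then rectifies.

We also use Jouanolou's device \cite{Jo}: over every variety there is a torsor under a vector bundle whose total space is affine. Passing to it preserves smoothness and the homotopy type.

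\subsection{Vector bundles on products of nodal curves}
Let $C$ be a nodal plane cubic and $o\in C$ a smooth point. Descent for the normalization $\PP^1\to C$ gives $\Mot(C)\cong\QQ\oplus\QQ[1]\oplus\QQ(1)[2]$. The isomorphism is given by the classes
$$1,\qquad\alpha\in H^1(C,0),\qquad\omega=c_1(\Oo(o))\in H^2(C,1).$$
By (M4) we have $\omega^2=0$.

Let $Z=C^j$, with $j\geq0$. For every variety $B$, the motivic cohomology of $B\times Z$ is free over that of $B$, with basis
$$\beta=\prod_{t\in T}\alpha_t\prod_{s\in S}\omega_s,\qquad S,T\subset\{1,\dots,j\},\quad S\cap T=\emptyset.$$
The realizations of these classes form a basis of $H^*(Z)$. A class $\xi_i\in H^{2i}(B\times Z,i)$ is thus written uniquely as
\begin{equation}\label{kunneth}
\xi_i=\sum_\beta x_{i,\beta}\,\beta,\qquad x_{i,\beta}\in H^{2i-|T|-2|S|}(B,\,i-|S|).
\end{equation}
Let $L=\Oo(3o)^{\boxtimes j}$. It is very ample on $Z$, and $h=c_1(L)$ satisfies $h^{j+1}=0$.

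\begin{defi}
Let $\ell\geq1$. A vector bundle $\Vv$ on $B\times Z$ is \textit{$\ell$-interpolating} if, for every $b\in B$, the bundle $\Vv_b$ on $Z$ has no higher cohomology and its sections take arbitrary values at any set of at most $\ell+1$ points.
\end{defi}

\begin{lem}\label{bundles}
Let $B$ be smooth and affine, let $w>j$ and $\ell\geq1$, and let $\xi_i\in H^{2i}(B\times Z,i)$, for $i\geq w$, be almost all zero. There are $\ell$-interpolating bundles $\Vv$ of arbitrarily large rank such that
$$c_i(\Vv)=\lambda_i\xi_i+f_i(h,\xi_w,\dots,\xi_{i-1})\qquad\text{for }i\geq w,$$
where $\lambda_i\in\QQ^\times$, the $f_i$ are rational polynomials, and $f_w=0$.
\end{lem}
\begin{proof}
Since $C$ is a curve, $K_{-1}(C)\cong KH_{-1}(C)$ (see \cite{CHSW}). So $\alpha$ is the Chern character of an element of $K_{-1}(C)_\QQ$. Also $\omega=\ch([\Oo(o)]-1)$. Hence $\beta$ is the Chern character of an element of $K_{-|T|}(Z)_\QQ$. As $B$ is smooth, $x_{i,\beta}$ is the Chern character of an element of $K_{|T|}(B)_\QQ$. Taking products and sums, and clearing denominators, we find $\eta\in K_0(B\times Z)$ and $m>0$ with $\ch(\eta)=m\sum_i\xi_i$.

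Write $\eta=[V_1]-[V_2]$ with $V_1,V_2$ vector bundles. Since $B$ is affine, $L$ is ample on $B\times Z$. So for some $a$ and all large $n$, we can embed $V_2$ as a subbundle of $(L^a)^{\oplus n}$. Put
$$\Vv=\bigl(V_1\oplus(L^a)^{\oplus n}/V_2\bigr)\otimes L^d.$$
This bundle has rank $n$ and class $\eta[L^d]+n[L^{a+d}]$. Therefore
$$c(\Vv)=(1+(a+d)h)^n\,c(\eta[L^d]),\qquad\ch(\eta[L^d])=m\,e^{dh}\sum_i\xi_i.$$
Newton's formulas and $h^w=0$ give the stated Chern classes, with $\lambda_i=(-1)^{i-1}(i-1)!\,m$.

For large $d$, Serre's theorems show that no $\Vv_b$ has higher cohomology and that $\Vv\otimes L^{-\ell}$ is globally generated. Given at most $\ell+1$ points of $Z$, there is a section of $L^\ell$ which is non-zero at any chosen one and vanishes at the others. Hence $\Vv$ is $\ell$-interpolating.
\end{proof}

\subsection{Varieties of frames}\label{SecFrames}
Let $B$ be a smooth variety, let $w\geq j+2$, and let $\Vv$ be an $\ell$-interpolating bundle of rank $n\geq w$ on $B\times Z$. Put $r=n-w+1$ and $\Ww=\Vv^{\oplus r}$. The linearly dependent $r$-tuples form a closed subset $R\subset\Ww$, of complex codimension $w$ in each fibre.

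Let $\Gamma\to B$ be the vector bundle with fibres $H^0(Z,\Ww_b)$. The \textit{variety of frames} $E\subset\Gamma$ consists of the sections which avoid $R$. It is Zariski open because $Z$ is projective, so $E\to B$ is smooth. Its complement has codimension at least $w-j\geq2$ in each fibre of $\Gamma$. In particular,
\begin{equation}\label{pione}
\pi_1(E)\cong\pi_1(B).
\end{equation}
Let $E^{\tp}\to B$ be the fibre bundle of all continuous sections of the $\Ww_b$ which avoid $R$.

The comparison of algebraic and continuous sections goes back to Segal \cite{Se}. The next proof uses Vassiliev's resolutions of discriminants \cite{Va}, truncated and combined with polynomial approximation as in Mostovoy \cite{Ms}. Aumonier \cite{Au} proves a general result of this kind on smooth projective varieties. We need a singular $Z$ and parameters, so we give the full argument.

\begin{prop}\label{hprinciple}
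We have $H_i(E^{\tp},E)=0$ for $i\leq\ell$.
\end{prop}
\begin{proof}
Let $\sigma_1,\dots,\sigma_t$ be continuous semialgebraic sections of $\Ww$ over $B\times Z$, and put $\Gamma_t=\Gamma\times\RR^t$. A point $\gamma=(b,s,u)$ of $\Gamma_t$ defines the section $s_\gamma=s+\sum u_a\sigma_a$ of $\Ww_b$. Call $z\in Z$ a \textit{bad point} of $\gamma$ if $s_\gamma(z)\in R$. Let $E_t\subset\Gamma_t$ be the open set of elements without bad points. Then $E_0=E$, and $E_{t-1}=E_t\cap\{u_t=0\}$. We first show that
\begin{equation}\label{onestep}
H_i(E_t,E_{t-1})=0\qquad\text{for }i\leq\ell.
\end{equation}

Let $\Gamma^+$ and $E^+$ be the parts of $\Gamma_t$ and $E_t$ where $u_t\geq0$. By Mayer--Vietoris and symmetry, it suffices to prove \eqref{onestep} with $E^+$ in place of $E_t$. Put $\Delta=\Gamma^+-E^+$ and $D=\dim_\RR\Gamma_t$. The space $E^+$ is an oriented manifold with boundary $E_{t-1}$. Moreover $H^*_c(\Gamma^+)=0$, since $\Gamma^+=\Gamma_{t-1}\times[0,\infty)$. Lefschetz duality gives
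$$H_i(E^+,E_{t-1})\cong H_c^{D-i}(E^+)\cong H_c^{D-i-1}(\Delta).$$
So we must show that $H^a_c(\Delta)=0$ for $a\geq D-\ell-1$.

Let $\wt\Delta$ be the space of pairs $(\gamma,\mu)$, where $\gamma\in\Delta$ and $\mu$ is a probability measure supported on at most $\ell$ bad points of $\gamma$. The probability measures on $Z$ supported on at most $\ell$ points form a compact semialgebraic set, embedded in Euclidean space by their moments. The space $\wt\Delta$ is closed and semialgebraic in the product of this set with $\Gamma^+$. In particular, $\wt\Delta\to\Delta$ is proper.

Send $(\gamma,\mu)$ to $(s_\gamma)_*\mu$. This is a continuous map from $\wt\Delta$ to the compact space of probability measures on the one-point compactification of $\Ww$. The image of $(\gamma,\mu)$ records $b$, $\mu$, and the values of $s_\gamma$ on the support of $\mu$. A non-empty fibre is therefore the part $u_t\geq0$ of an affine space of pairs $(s,u)$. By interpolation, $u_t$ takes all real values on this affine space. So the fibre is a closed half-space, and its compactly supported cohomology vanishes. The Leray spectral sequence with compact supports gives $H^*_c(\wt\Delta)=0$.

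By interpolation again, the set of $(\gamma,z_0,\dots,z_\ell)$ in which the $z_a$ are distinct bad points of $\gamma$ has real dimension at most
$$D-2(w-j)(\ell+1)\leq D-2\ell-2.$$
The closure $\Delta'\subset\Delta$ of the set of elements with more than $\ell$ bad points satisfies the same bound. Let $\wt\Delta'$ be its preimage in $\wt\Delta$. If $\gamma$ has at most $\ell$ bad points, its preimage is a simplex of dimension at most $\ell-1$. Otherwise the support of any $\mu$ over $\gamma$ can be completed to $\ell+1$ distinct bad points, and the masses of $\mu$ contribute at most $\ell-1$ parameters. Hence $\dim\wt\Delta'\leq D-\ell-3$. Over $\Delta-\Delta'$ all fibres are simplices. For $a\geq D-\ell-1$ we obtain
$$H^a_c(\Delta)\cong H^a_c(\Delta-\Delta')\cong H^a_c(\wt\Delta-\wt\Delta')\cong H^a_c(\wt\Delta)=0.$$
This proves \eqref{onestep}. Thus $H_i(E_t,E)=0$ for $i\leq\ell$, for every choice of the $\sigma_a$.

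It remains to deform any map of pairs $g:(Y,Y')\to(E^{\tp},E)$, with $(Y,Y')$ a compact polyhedral pair, to one which factors through some $(E_t,E)$. Extend $g|_{Y'}$ to a map $g_0:Y\to\Gamma$ lying over the same map $Y\to B$ as $g$. For $y\in Y$, approximate $g(y)-g_0(y)$ by the restriction of a continuous semialgebraic section of $\Ww$. This is possible by the Stone--Weierstrass theorem, and for $y\in Y'$ we use the zero section. A partition of unity on $Y$ then gives a uniform approximation of $g$ of the form $g_0+\sum u_a(y)\sigma_a$, with all $u_a$ vanishing on $Y'$. If it is close enough, the linear homotopy from $g$ avoids $R$, by compactness of $Y\times Z$.
\end{proof}

The space $E^{\tp}$ is computed by the method of Thom and Haefliger \cite{Ha}. Write $c_i(\Vv)=\sum_\beta c_{i,\beta}\,\beta$ in singular cohomology.

\begin{lem}\label{sections}
The bundle $E^{\tp}\to B$ has the relative Sullivan model
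$$\Aa(B)\otimes\Lambda(y_{i,\beta}:w\leq i\leq n),$$
where $dy_{i,\beta}$ is any cocycle representing $c_{i,\beta}$. This model is compatible with restriction to subvarieties of $B$.
\end{lem}
\begin{proof}
The bundle of $r$-frames of $\Vv$ over $B\times Z$ is, up to fibre homotopy, pulled back from $BU(w-1)\to BU(n)$. Rationally, the latter map is the homotopy fibre of
$$(c_w,\dots,c_n):BU(n)\lra\prod_{i=w}^nK(\QQ,2i).$$
So the frame bundle maps, by a rationalization on fibres, to the principal fibration classified by $(c_w(\Vv),\dots,c_n(\Vv))$. Taking sections along $Z$ gives a map over $B$ from $E^{\tp}$ to the homotopy fibre of
$$B\lra\prod_i\mathrm{Map}(Z,K(\QQ,2i))\simeq\prod_{i,\beta}K(\QQ,2i-\deg\beta).$$
The components of this last map are the $c_{i,\beta}$.

The Stiefel manifold $U(n)/U(w-1)$ is $(2w-2)$-connected and $\dim_\RR Z\leq2w-4$. Hence the spaces of sections over all subcomplexes of $Z$ are non-empty and simply connected. Induction on the cells of $Z$ and the five lemma show that our map over $B$ is a rational equivalence on fibres. The statement is now the usual model of a principal fibration.
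\end{proof}

\subsection{Eilenberg--Mac Lane varieties}

\begin{defi}
An \textit{Eilenberg--Mac Lane variety of type $(k,w)$ in the range $N$} is a simply connected smooth affine variety $K$, with a cocycle $x\in\Nn(K)$ of type $(k,w)$, such that $\rho(x)$ defines an $N$-equivalence $\Lambda(x)\to\Aa(K)$.
\end{defi}

If $k>N+1$, we always take $K$ to be a point and $x=0$. The following lemma starts the induction.

\begin{lem}\label{pure}
Eilenberg--Mac Lane varieties of type $(2w,w)$ exist for every $w\geq1$, in every range.
\end{lem}
\begin{proof}
Fix $N$ and use descending induction on $w$. We may assume $2w\leq N+1$. For $i\geq w$, let $(K_i,x_i)$ be an Eilenberg--Mac Lane variety of type $(4i,2i)$ in the range $N$. Almost all of them are points. Let $P=\prod K_i$. By (M3), and since $P$ is affine, there is a vector bundle $V$ on $P$ of rank $n>N+1$ with $\ch(V)=n+m\sum x_i$ for some $m>0$.

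The hyperbolic form on $V\oplus V^\vee$ defines a principal $SO_{2n}$-bundle $F\to P$. Its Pontryagin classes $p_i(F)=\pm c_{2i}(V\oplus V^\vee)$ vanish for $0<i<w$. For $i\geq w$, the class $p_i(F)$ is a non-zero multiple of $x_i$ plus a polynomial in $x_w,\dots,x_{i-1}$.

Let $K=F/SO_{2w}$. This variety is smooth and affine. It is simply connected, because $P$ and $SO_{2n}/SO_{2w}$ are. It is the homotopy pull-back of $P\to BSO_{2n}\leftarrow BSO_{2w}$, so it has the model
$$\Aa(P)\otimes\QQ[p_1,\dots,p_{w-1},e]\otimes\Lambda(y_1,\dots,y_{n-1},y),\qquad dy_i=p_i(F)-p_i.$$
Here $e$ is the Euler class of $BSO_{2w}$, we put $p_w=e^2$ and $p_i=0$ for $i>w$, and $y$ has degree $2n-1$.

By (E2) we may discard $y$, and the $y_i$ with $i\geq w$ and $4i>N+1$. By (E1) we may replace $\Aa(P)$ by the polynomial algebra on the $x_i$ with $4i\leq N+1$. The differentials of the remaining $y_i$, together with $e$, are then free polynomial generators of the even part. Hence $\QQ[e]\to\Aa(K)$ is an $N$-equivalence.

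A non-zero multiple of the Euler class of an algebraic $SO_{2w}$-bundle is the class of an algebraic cycle \cite{EG}. So $e$ lifts to $H^{2w}(K,w)=CH^w(K)_\QQ$.
\end{proof}

\subsection{Killing a motivic class}

\begin{teo}\label{kill}
Let $(k,w)$ be admissible and let $N\geq k$.
\begin{enumerate}[(1)]
\item There is an Eilenberg--Mac Lane variety of type $(k,w)$ in the range $N$.
\item Assume $k<2w$. Let $B$ be a simply connected smooth affine variety, $b\in B$ a point, and $c\in\Nn(B)$ a cocycle of type $(k+1,w)$ such that $\rho(c)$ is not exact. Then there are a smooth morphism $\pi:E\to B$, with $E$ and its fibre $E_b$ affine and simply connected, and an element $y\in\Nn(E)$ of type $(k,w)$ with $dy=\pi^*c$, such that $\rho(y)$ defines $N$-equivalences
$$\Aa(B)\otimes\Lambda(y)\lra\Aa(E),\qquad\Aa(b)\otimes\Lambda(y)\lra\Aa(E_b).$$
In the sources, $dy$ is $\rho(c)$ and its restriction to $b$, respectively.
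\end{enumerate}
\end{teo}
\begin{proof}
We use induction on the defect, for all $N$ at once. Defect zero is Lemma \ref{pure}. Let $2w-k=j+1$ with $j\geq0$, and assume that Eilenberg--Mac Lane varieties exist, in all ranges, for all admissible types of defect $\leq j$. Note that
$$w-j=k+1-w\geq2.$$
We prove (2) and then deduce (1).

\smallskip
\textit{Construction of $E$.} Let $Z=C^j$ and $\beta_0=\alpha_1\cdots\alpha_j$. For $i\geq w$, consider the type of the coefficient $x_{i,\beta}$ in \eqref{kunneth}:
$$(k',w')=(2i-|T|-2|S|,\ i-|S|).$$
It has defect $|T|\leq j$, and $k'-w'=i-|T|-|S|\geq w-j>0$. So it is admissible and the induction hypothesis applies. For $(i,\beta)=(w,\beta_0)$ it equals $(k+1,w)$.

Let $I$ be the finite set of pairs $(i,\beta)\neq(w,\beta_0)$ with $i\geq w$ and $k'\leq N+1$. For each pair in $I$, choose an Eilenberg--Mac Lane variety of the corresponding type in the range $N$, with cocycle $x_{i,\beta}$. Let $P$ be the product of these varieties. Put $x_{w,\beta_0}=c$, and $x_{i,\beta}=0$ for all remaining pairs. Formula \eqref{kunneth} defines classes $\xi_i$ on $B\times P\times Z$.

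Apply Lemma \ref{bundles} over $B\times P$ with $\ell=N+1$, taking the rank $n$ at least $w$ and at least as large as every $i$ occurring in $I$. Let $E\to B\times P$ be the variety of frames of the resulting bundle $\Vv$, and let $\pi:E\to B$ be the projection. The fibre $E_b$ is the variety of frames over $\{b\}\times P$. By \eqref{pione}, both $E$ and $E_b$ are simply connected.

\smallskip
\textit{The class $c$ vanishes on $E$.} On $E\times Z$, the tautological frame gives a trivial subbundle of $\Vv$ whose quotient has rank $w-1$. So $c_w(\Vv)=\lambda_w\xi_w$ vanishes in the motivic cohomology of $E\times Z$. The coefficient of $\beta_0$ in $\xi_w$ is the class of $\pi^*c$. Hence $\pi^*c=dy$ for some $y\in\Nn(E)$ of type $(k,w)$.

\smallskip
\textit{The homotopy type of $E$.} By Proposition \ref{hprinciple} and Lemma \ref{sections}, there is an $N$-equivalence
$$\Aa(B\times P)\otimes\Lambda(y_{i,\beta}:w\leq i\leq n)\lra\Aa(E).$$
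By Lemma \ref{bundles} we may take, omitting $\rho$ from the notation,
$$dy_{i,\beta}=\lambda_ix_{i,\beta}+(\text{a polynomial in the }x_{i',\beta'}\text{ with }i'<i),$$
where the second term is zero for $i=w$. Put $y'=\lambda_w^{-1}y_{w,\beta_0}$, so that $dy'=c$. The $y_{i,\beta}$ other than $y_{w,\beta_0}$ with $(i,\beta)\notin I$ have degree $>N$. By (E1), (E2) and the K\"unneth formula, we obtain an $N$-equivalence
$$\Aa(B)\otimes\Lambda(y')\otimes\Lambda(x_{i,\beta},y_{i,\beta}:(i,\beta)\in I)\lra\Aa(E).$$
The substitution $x_{i,\beta}\mapsto dy_{i,\beta}$ is triangular with respect to $i$, so it is an invertible change of variables over $\Aa(B)$. In the new variables the last tensor factor is contractible. Hence
$$\Aa(B)\otimes\Lambda(y')\lra\Aa(E)$$
is an $N$-equivalence. The same argument over $\{b\}\times P$, with the restrictions of the same elements, shows that $\Aa(b)\otimes\Lambda(y')\to\Aa(E_b)$ is an $N$-equivalence.

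\smallskip
\textit{Comparison of the primitives.} Since $\rho(c)$ is not exact and $k\leq N$, we have
$$H^k(B)\cong H^k(\Aa(B)\otimes\Lambda(y'))\cong H^k(E).$$
So the cocycle $\rho(y)-y'$ is the sum of a cocycle from $B$ and a coboundary. Adding a cocycle from $B$ to $y'$ is an automorphism of the sources, and adding a coboundary changes the two maps by homotopies. Thus $\rho(y)$ also defines $N$-equivalences. Jouanolou's device makes $E$ affine, and hence also $E_b$. This proves (2).

\smallskip
\textit{Proof of (1).} The type $(k+1,w)$ is admissible of defect $j$. Let $(B,c)$ be an Eilenberg--Mac Lane variety of this type in the range $N$. Since $k\leq N$, the cocycle $\rho(c)$ is not exact, and (2) applies. By (M4), we have $c|_b=d\epsilon$ for some $\epsilon\in\Nn(b)$ of type $(k,w)$. Then $x=y|_{E_b}-\epsilon$ is a cocycle of type $(k,w)$ in $\Nn(E_b)$. The map $\Lambda(x)\to\Aa(b)\otimes\Lambda(y)$ given by $x\mapsto y-\rho(\epsilon)$ is a quasi-isomorphism. So $(E_b,x)$ is the required variety.
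\end{proof}

\section{Realization by Smooth Varieties}\label{SecReal}

We can now build a smooth variety from a weighted minimal model, one generator at a time. We then give applications, and an example which shows that the upper bound on the weights is needed.

\subsection{The converse to Morgan's theorem}

\begin{teo}\label{main}
Let $M$ be a minimal cdga generated in degrees $2,\dots,N$. The following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is the $N$-minimal model of a simply connected smooth variety $U$ such that, for $0<k\leq N$, the weights of $H^k(U)$ are even and smaller than $2k$.
\item $M$ has a weight decomposition such that, for $0<k\leq N$, the weights of $H^k(M)$ are even and lie in $[k,2k)$.
\end{enumerate}
Given a decomposition as in (b), one can choose $U$ affine, with an $N$-equivalence $M\to\Aa_{pl}(U)$ which induces isomorphisms of mixed Hodge structures
$$\bigoplus_wH^k(M_{2w})\otimes\QQ(-w)\cong H^k(U)\qquad\text{for }k\leq N.$$
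\end{teo}
\begin{proof}
The implication (a)$\Rightarrow$(b) is Morgan's theorem with rational coefficients. It also follows from Theorem \ref{MHS} applied to $U$, since the weights of $H^k(U)$ are at least $k$ \cite{De}.

Assume (b). By Lemma \ref{generators}, $M=\Lambda(v_1,\dots,v_s)$, where the $v_t$ have admissible types and non-decreasing degrees. Let $M(t)=\Lambda(v_1,\dots,v_t)$. We construct simply connected smooth affine varieties $U_t$ and morphisms of weighted cdga's
$$\varphi_t:M(t)\lra\Nn(U_t)$$
such that $\rho\varphi_t$ is an $N$-equivalence. Let $U_0$ be a point. Suppose that $U_{t-1}$ and $\varphi_{t-1}$ are given, and let $(k,w)$ be the type of $v_t$.

Assume first that $dv_t$ is exact in $M(t-1)$. After subtracting from $v_t$ a primitive of the same type, we have $dv_t=0$. Let $(K,x)$ be an Eilenberg--Mac Lane variety of type $(k,w)$ in the range $N$, given by Theorem \ref{kill}(1). Put $U_t=U_{t-1}\times K$ and $\varphi_t(v_t)=x$. The K\"unneth formula shows that $\rho\varphi_t$ is an $N$-equivalence.

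Assume now that $dv_t$ is not exact in $M(t-1)$. It is a non-zero polynomial in generators of admissible type, so $k+1\leq2w$. Put $c=\varphi_{t-1}(dv_t)$. The map $\rho\varphi_{t-1}$ is injective on $H^{k+1}$, so $\rho(c)$ is not exact. Theorem \ref{kill}(2) gives $\pi:U_t\to U_{t-1}$ and $y\in\Nn(U_t)$ with $dy=\pi^*c$. Extend $\pi^*\varphi_{t-1}$ by $\varphi_t(v_t)=y$. Then $\rho\varphi_t$ is the composite
$$M(t-1)\otimes\Lambda(v_t)\lra\Aa(U_{t-1})\otimes\Lambda(y)\lra\Aa(U_t).$$
The first arrow is an $N$-equivalence by (E1), and the second is one by construction.

Take $U=U_s$. As $M$ is a Sullivan algebra, $\rho\varphi_s$ lifts to an $N$-equivalence $M\to\Aa_{pl}(U)$. By (M2), the maps $\bigoplus_wH^k(M_{2w})\otimes\QQ(-w)\to H^k(U)$ are morphisms of mixed Hodge structures. For $k\leq N$ they are bijective, and hence isomorphisms. This proves the last assertion, and with it (a).
\end{proof}

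\subsection{Applications}
Morgan's theorem imposes strong restrictions on the Malcev Lie algebra of the fundamental group of a smooth variety. For the higher homotopy groups of simply connected varieties there is no such restriction in any finite range.

\begin{cor}
Let $\mathfrak g=\bigoplus_{i\geq1}\mathfrak g_i$ be a graded Lie algebra of finite type over $\QQ$. For every $N\geq2$ there is a simply connected smooth affine variety $U$ with an isomorphism of graded Lie algebras
$$\bigl(\pi_*(\Omega U)\otimes\QQ\bigr)/(\text{degrees}\geq N)\cong\mathfrak g/\mathfrak g_{\geq N}.$$
\end{cor}
\begin{proof}
The Chevalley--Eilenberg algebra $M$ of $\mathfrak g/\mathfrak g_{\geq N}$ is minimal and generated in degrees $\leq N$. Its homotopy Lie algebra is $\mathfrak g/\mathfrak g_{\geq N}$. Give type $(i+1,i)$ to the generators dual to $\mathfrak g_i$. This defines a weight decomposition, because the bracket is additive in degrees. These types are admissible, since $i<i+1\leq2i$. Apply Lemma \ref{generators} and Theorem \ref{main}.
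\end{proof}

Similarly, the constraints that hard Lefschetz and the Hodge--Riemann relations put on even cohomology leave no trace on open varieties.

\begin{cor}
Let $H$ be a connected commutative $\QQ$-algebra of finite type, graded in even degrees. For every $N$ there is a simply connected smooth affine variety $U$ with $H^*(U)/H^{>N}(U)\cong H/H^{>N}$ as graded algebras.
\end{cor}
\begin{proof}
Give $H^k$ weight $k$, and apply Theorem \ref{main} to the $N$-minimal model of $(H,0)$.
\end{proof}

For finite complexes, the part of the homotopy type outside the range can be confined to a single degree.

\begin{cor}
Let $X$ be a simply connected finite complex whose minimal model has a weight decomposition with $H^{>0}$ admissible. For every $n>\max(\dim X,2)$ there is a smooth affine variety of dimension $n$ which is rationally homotopy equivalent to the wedge of $X$ with finitely many $n$-spheres.
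\end{cor}
\begin{proof}
Let $U$ be given by Theorem \ref{main} with $N=n$. After multiplying by an affine space, we may assume $\dim U\geq n$. Let $U'$ be a general linear section of $U$ of dimension $n$. By the Lefschetz theorem for quasi-projective varieties, $U'\to U$ is $n$-connected. Being affine, $U'$ has the homotopy type of a complex of dimension at most $n$ (see \cite{GM2} for both facts).

So $U'_\QQ$ has an $n$-connected map to the Postnikov $n$-section of $X_\QQ$. Since $\dim X<n$, the map from $X_\QQ$ to this section lifts to a map $X_\QQ\to U'_\QQ$, which is bijective on $\pi_i$ for $i<n$. The homology of the pair $(U'_\QQ,X_\QQ)$ is concentrated in degree $n$. By the Hurewicz theorem, the composite
$$\pi_n(U'_\QQ)\lra\pi_n(U'_\QQ,X_\QQ)\cong H_n(U'_\QQ,X_\QQ)$$
is surjective. Lifting a basis gives a rational equivalence from $X\vee\bigvee S^n$ to $U'_\QQ$.
\end{proof}

\subsection{An example}
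Classes of weight $2k$ in degree $k$ are represented by logarithmic forms. Their products are therefore constrained by pointwise linear algebra, as in the Castelnuovo--de Franchis lemma. This gives an obstruction which weights do not detect.

\begin{example}
Let $X=\CC\PP^4\#(S^3\times S^5)$. This manifold is simply connected and formal. Giving $H^k(X)$ the Hodge type $(k,k)$ defines a mixed Hodge structure on its minimal model, with even weights in $[k,2k]$ on $H^k$. We claim that no smooth variety $U$ has the cohomology ring of $X$ in degrees $\leq8$.

Suppose that $U$ exists. The groups $H^2(U)$, $H^3(U)$ and $H^5(U)$ are lines. They have generators $x$, $z$ and $z'$ with
$$x^4=zz'\neq0,\qquad xz=0.$$
A one-dimensional mixed Hodge structure has type $(p,p)$ for some $p$, and in $H^k(U)$ we have $k\leq2p\leq2k$ \cite{De}. Writing $p(x)$, $p(z)$, $p(z')$ for these integers, we get
$$p(x)\in\{1,2\},\qquad p(z)\in\{2,3\},\qquad p(z')\in\{3,4,5\},\qquad4p(x)=p(z)+p(z').$$
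This forces $p(x)=2$ and $p(z)=3$.

By \cite{De}, $F^kH^k(U;\CC)$ is the space of global logarithmic $k$-forms on a normal crossings compactification of $U$, and the cup product corresponds to the wedge product. So $x$ and $z$ are a holomorphic $2$-form and a holomorphic $3$-form on $U$, with $x^4\neq0$, $z\neq0$ and $x\wedge z=0$ as forms. At a general point, $z$ is non-zero and $x$ has rank at least $8$. By the linear hard Lefschetz theorem, multiplication by a $2$-form of rank at least $8$ is injective on $3$-forms. This is a contradiction.
\end{example}

\end{document}
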